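\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}

\title{The Optimal Exponent in Weyl's Inequality over $\F_q[t]$\\ in Degrees $p^m+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exponential sums over $\F_q[t]$ with a polynomial phase of degree $k=p^m+1$, where $p$ is the characteristic. We prove Weyl's inequality with the conjectured exponent $1/k$ for a class of phases containing all monomials of these degrees, all cubic and quintic polynomials in characteristic $2$ and all quartic polynomials in characteristic $3$. We show that the inequality is sharp, and we obtain square-root cancellation for explicit leading coefficients. The results hold for every $q$.
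\end{abstract}

\section{Introduction}

Let $f$ be a real polynomial of degree $k\ge 3$ whose leading coefficient lies within $g^{-2}$ of a reduced fraction $a/g$. Weyl's inequality \cite[Lemma 2.4]{Vau97} states that
\begin{equation}\label{eq:weyl}
\sum_{1\le x\le P}e^{2\pi if(x)}\ll_{k,\epsilon}P^{1+\epsilon}\left(\frac 1g+\frac 1P+\frac g{P^k}\right)^{\sigma}
\end{equation}
with $\sigma=2^{1-k}$. The sharp form of Vinogradov's mean value theorem \cite{Woo16,BDG16} allows $\sigma=1/(k(k-1))$, see \cite{Bou17}. The conjectured exponent is $\sigma=1/k$, and Montgomery \cite[Chapter 3]{Mon94} conjectured that with this exponent one may even delete the term $1/P$. In this paper we prove the analogue of (\ref{eq:weyl}) over $\F_q[t]$ with $\sigma=1/k$ for infinitely many degrees in each characteristic $p$, namely $k=p^m+1$. We also show that in these degrees the term $1/P$ cannot be deleted.

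The study of Weyl sums over $\F_q[t]$ goes back to Carlitz \cite{Car52}. For $k<p$ Weyl's differencing argument carries over, see Kubota \cite{Kub74}. If moreover $q$ is large in terms of $k$, much stronger bounds follow from the geometric method of Sawin \cite{Saw24}. For $k>p$, which is the case treated here, differencing $k-1$ times destroys the leading term. Liu and Wooley \cite{LiWo10} and L\^e, Liu and Wooley \cite{LLW} circumvented this by means of the large sieve and mean value estimates; see \cite{CGLLW25} for the recent resolution of a conjecture on the associated equidistribution problem. Closest to our setting is the work of Yamagishi \cite{Yam16}, who treats the degrees $k=p^m+1$ separately and derives from Vinogradov-type estimates the asymptotic formula in Waring's problem with $4k+5$ variables. To our knowledge the exponent $1/k$ was not known in any of these degrees, even for cubic sums over $\F_2[t]$.

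Let $p$ be a prime, $q$ a power of $p$, and
$$r=p^m,\qquad k=r+1,\qquad m\ge 1.$$
On $K_\infty=\F_q((1/t))$ we use the absolute value $|\alpha|=q^{\deg\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to $\F_q[t]$. We write $\res\alpha\in\F_p$ for the trace of the coefficient of $t^{-1}$ in $\alpha$ and put $e(\alpha)=\exp(2\pi i\res\alpha/p)$. Let $\Pol_n$ be the set of elements of $\F_q[t]$ of degree less than $n$, and let $P=\#\Pol_n=q^n$. The \emph{Weyl sum} of $f\in K_\infty[x]$ is
$$S(f,n)=\sum_{x\in\Pol_n}e(f(x)).$$

We call $f$ \emph{$p$-quadratic} if every positive exponent occurring in it is a power of $p$ or a sum of two powers of $p$. The following polynomials of degree $k$ have this property.
\begin{enumerate}
\item The polynomials $\alpha x^k+\beta x$, for all $p$ and $m$.
\item All polynomials of degree $3$ or $5$, when $p=2$.
\item All polynomials of degree $4$, when $p=3$.
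\end{enumerate}
Our first two theorems apply to each of these. Throughout, $C$ denotes a constant depending only on $k$.

\begin{theorem}[Weyl's inequality with exponent $1/k$]\label{thm:main1}
Let $f\in K_\infty[x]$ be $p$-quadratic of degree $k$ with leading coefficient $\alpha$. If $p=2$ and $k\ge 9$, assume that $f$ has no term of degree $(k+1)/2$. Let $a,g\in\F_q[t]$ be coprime, with $g\neq0$ and $|\alpha-a/g|\le|g|^{-2}$. Then for all $n\ge2$
$$|S(f,n)|\le P^{1+C/\log n}\left(\frac1{|g|}+\frac1P+\frac{|g|}{P^k}\right)^{1/k}.$$
\end{theorem}

\begin{theorem}[Square-root bound]\label{thm:main2}
Let $f\in K_\infty[x]$ be $p$-quadratic of degree $k$ with leading coefficient $\alpha$. Then for all $n\ge 2$
$$|S(f,n)|^2\le P^{1+C/\log n}\cdot\#\{x\in\Pol_n:\|\alpha x^{k-1}\|<P^{-1}\}.$$
\end{theorem}

A Diophantine condition on $\alpha$ makes the last factor negligible.

\begin{corollary}[Square-root cancellation]\label{cor:main2}
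Suppose that for every $\epsilon>0$ we have
\begin{equation}\label{eq:dioph}
\|\alpha x^{k-1}\|\gg_{\alpha,\epsilon}|x|^{-1-\epsilon}\qquad(0\ne x\in\F_q[t]).
\end{equation}
Then $S(f,n)\ll_{q,k,\alpha,\epsilon}P^{1/2+\epsilon}$ for all $p$-quadratic $f$ of degree $k$ with leading coefficient $\alpha$. Condition (\ref{eq:dioph}) holds for almost all $\alpha$. It also holds for the algebraic series
$$\alpha=\theta^r+t\theta^{2r}+\cdots+t^{r-1}\theta^{r^2},$$
where $\theta\in K_\infty$ is the root of $\theta^k-t\theta+1=0$ with $|\theta|<1$.
\end{corollary}

\begin{theorem}[Sharpness]\label{thm:main3}\leavevmode
\begin{enumerate}
\item[(i)] Let $n\ge2$ and $g=t^{d+1}$, where $0<d<k(n-1)$ and $k\nmid d$. Then
$$|S(x^k/g,n)|\ge q^{-C\log n}\,P\left(\frac1{|g|}+\frac1P+\frac{|g|}{P^k}\right)^{1/k}.$$
\item[(ii)] For every $\epsilon>0$ there is an irrational $\alpha\in K_\infty$ with bounded partial quotients such that for all $n$
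$$\max_{\beta\in K_\infty}|S(\alpha x^k+\beta x,n)|\gg_{q,k,\epsilon}P^{1-1/k-\epsilon}.$$
\end{enumerate}
\end{theorem}

\begin{rem}
By Theorem \ref{thm:main3}(i), each of the three terms in Theorem \ref{thm:main1} is needed, and so is the exponent $1/k$. For $|g|$ near $P^{k/2}$ the analogue of Montgomery's conjecture predicts the bound $P^{1/2+\epsilon}$, whereas the largest sums have size $P^{1-1/k+o(1)}$. Part (ii) shows that (\ref{eq:dioph}) cannot be replaced by the assumption that $\alpha$ is badly approximable.
\end{rem}

\begin{rem}\label{rem:scope}
The extra hypothesis for $p=2$ and $k\ge9$ enters only in the last step of the proof of Theorem \ref{thm:main1}. Without it we obtain the exponent $1/(k+m-2)$. The assumption that $f$ is $p$-quadratic is used throughout, and we make no claim about other phases or about sums over the integers.
\end{rem}

The proofs of the upper bounds begin with the classical observation, used for example in \cite{GeVl92}, that $\res{f(x)}$ is a quadratic function over $\F_p$. The Weyl sum is therefore controlled by the radical of a bilinear form, and the difficulty is to bound this radical. The form is a sum of terms which respond to multiplication by $t$ through different powers of Frobenius. Exploiting this, we convert tuples of about $\log n$ elements of the radical into solutions of a block triangular linear system, which we call chains. Chains of this kind are familiar from the theory of matrix pencils \cite{Won74}. In our situation their entries fill a subspace which is almost invariant under multiplication by $t$. This allows us to compare its dimension with the number of short vectors in the $\F_q[t]$-lattice of rational approximations to $\alpha$.

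In section \ref{sec:forms} we bound the Weyl sum in terms of the number of chains. Section \ref{sec:lattice} contains the count of short vectors and the facts we need on almost invariant subspaces. Theorem \ref{thm:main1} is proved in section \ref{sec:weyl}, Theorem \ref{thm:main2} and its corollary in section \ref{sec:sqrt}, and Theorem \ref{thm:main3} in section \ref{sec:large}. Section \ref{sec:sqrt} depends only on section \ref{sec:forms}, and section \ref{sec:large} is self-contained.

\section{Reformulation in terms of bilinear forms}\label{sec:forms}

From now on implied constants depend only on $k$ unless indicated otherwise. Theorems \ref{thm:main1} and \ref{thm:main2} are trivial for bounded $n$, so in proving them we assume that $n$ is large in terms of $k$. Put $E=\Pol_n$. Subspaces, linear maps and bilinear forms are taken over $\F_p$, but we normalize dimensions by
$$\dim X=\log_q\#X,$$
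and likewise codimensions and ranks. Thus $\dim E=n$. For $X\subset E$ we write $\codim X=n-\dim X$.

\subsection{The bilinear form attached to a Weyl sum}

Let $f$ be $p$-quadratic of degree $k$ with leading coefficient $\alpha$. If $\beta=\sum_u\beta_ut^{-u-1}\in K_\infty$, then $\beta^*=\sum_{u\ge0}\beta_{pu}^{1/p}t^{-u-1}$ satisfies $\res{\beta z^p}=\res{\beta^*z}$ for all $z\in\F_q[t]$. Applying this repeatedly to the terms of $f$, we find $\alpha_0,\ldots,\alpha_m,\beta\in K_\infty$ such that
$$F(x):=\res{f(x)-f(0)}=\res{\beta x}+\sum_{i=0}^m\res{\alpha_ix^{p^i+1}}\qquad(x\in\F_q[t]).$$
Only the terms of degree $p^u(p^i+1)\le k$ contribute to $\alpha_i$. In particular we may take $\alpha_m=\alpha$, and $\alpha_{m-1}=0$ if $f$ has no term of degree $p^{m-1}+1$.

Define bilinear forms on $\F_q[t]$ by $b_0(x,y)=\res{2\alpha_0xy}$ and
$$b_i(x,y)=\res{\alpha_ix^{p^i}y},\qquad b_{-i}(x,y)=b_i(y,x)\qquad(1\le i\le m).$$
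Note that $b_0=0$ if $p=2$. For every $-m\le i\le m$ we have
\begin{equation}\label{eq:shift}
b_i(t^ux,y)=b_i(x,t^{up^i}y)\quad\text{whenever $u$ and $up^i$ are nonnegative integers.}
\end{equation}
Put
$$B=\sum_{i=-m}^mb_i,\qquad W=\{x\in E:B(x,E)=0\}.$$

\begin{lem}\label{lem:radical}
We have $|S(f,n)|^2\le q^{n+\dim W}$.
\end{lem}

\begin{proof}
Let $\zeta=\exp(2\pi i/p)$. Since $F(x+y)-F(y)=F(x)+B(x,y)$,
$$|S(f,n)|^2=\sum_{x\in E}\zeta^{F(x)}\sum_{y\in E}\zeta^{B(x,y)}=q^n\sum_{x\in W}\zeta^{F(x)},$$
and the lemma follows.
\end{proof}

\subsection{Passing from the radical to chains}

Put $j=\lfloor\frac12\log_pn\rfloor$, so that $p^j\le\sqrt n$ and $j\gg\log n$. We may assume $j>2m$. A \emph{chain} is a tuple $(x_1,\ldots,x_j)\in E^j$ such that, with the convention $x_s=0$ for $s\le0$,
\begin{equation}\label{eq:chain}
\sum_{i=-m}^mb_i(x_{s-m+i},y)=0\qquad\text{for all }1\le s\le j,\ y\in E.
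\end{equation}
The chains form a subspace $\Ch\subset E^j$. For $s\le j$ write $D_s=p^{j-s}$. By (\ref{eq:shift}), for all integers $u\ge0$ we have
\begin{equation}\label{eq:shift2}
b_i(t^{uD_{s-m+i}}x,y)=b_i(x,t^{urD_s}y).
\end{equation}
The power of $t$ on the right does not depend on $i$. This is what produces many chains.

\begin{prop}\label{prop:chains}
We have $\dim W\le\frac1j\dim\Ch+O(n/\log n)$.
\end{prop}

\begin{proof}
For $\mathbf w=(w_0,\ldots,w_{j-1})\in W^j$ define
$$x_s=\sum_{u=0}^{j-1}t^{uD_s}w_u\in\F_q[t]\qquad(1-2m\le s\le j).$$
By (\ref{eq:shift2}), for $1\le s\le j$ we have
\begin{equation}\label{eq:almost}
\sum_{i=-m}^mb_i(x_{s-m+i},y)=\sum_{u=0}^{j-1}B(w_u,t^{urD_s}y),
\end{equation}
and this vanishes when $\deg y<n-jrD_s$. We now impose three sets of linear conditions on $\mathbf w$.
\begin{enumerate}
\item We require $x_s=0$ for $1-2m\le s\le0$. Each of these $2m$ polynomials has degree less than $n+jr^2\sqrt n$, so this has codimension $O(n)$.
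\item We require $x_s\in E$ for $1\le s\le j$. This has codimension at most $jD_s$ for each $s$.
\item We require (\ref{eq:almost}) to vanish for all $y\in E$. This has codimension at most $jrD_s$ for each $s$.
\end{enumerate}
Together they define a subspace of $W^j$ of codimension $O(n+j\sqrt n)=O(n)$, on which $(x_1,\ldots,x_j)$ is a chain. The map $\mathbf w\mapsto(x_1,\ldots,x_j)$ is injective, being given by the Vandermonde matrix of the distinct elements $t^{D_1},\ldots,t^{D_j}$. Hence $\dim\Ch\ge j\dim W-O(n)$.
\end{proof}

\section{Short vectors and almost invariant subspaces}\label{sec:lattice}

Let $\alpha,a,g$ be as in Theorem \ref{thm:main1} and put
$$h=\min(\deg g,\ n,\ kn-\deg g).$$
The rational approximation $a/g$ is used only in the following standard count of short vectors in the lattice $\{(y,\alpha y-u):y,u\in\F_q[t]\}$.

\begin{lem}\label{lem:short}
The space $Z=\{y\in E:\|\alpha y\|<q^{-rn}\}$ satisfies $\codim Z\ge h$.
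\end{lem}

\begin{proof}
The set $Z$ is an $\F_q$-vector space, and we may assume that its dimension $z$ is positive. Let $y,y'\in Z$ be nonzero and let $u,u'$ be the polynomial parts of $\alpha y,\alpha y'$. Then $|uy'-u'y|<q^{n-rn}<1$, so $u/y=u'/y'$. Write this common fraction as $u_0/y_0$ in lowest terms. Every $y\in Z$ then has the form $y=vy_0$ with $v\in\F_q[t]$ and $\|\alpha y\|=|v|\,|\alpha y_0-u_0|$. Some such $v$ has degree at least $z-1$, and therefore
$$|y_0|\le q^{n-z},\qquad|\alpha y_0-u_0|\le q^{-rn-z}.$$
If $u_0/y_0=a/g$, then $n-z\ge\deg g$. Otherwise
$$1\le|ay_0-gu_0|=|y_0(a-g\alpha)+g(\alpha y_0-u_0)|\le\max\left(q^{n-z-\deg g},\,q^{\deg g-rn-z}\right),$$
so $n-z\ge\deg g$ or $n-z\ge kn-\deg g$.
\end{proof}

For a subspace $X\subset E$ put
$$X^\circ=\{x\in X:\ t^ux\in X\text{ for }0\le u<r\}.$$

\begin{lem}\label{lem:pair}
If $X,Y\subset E$ are subspaces with $b_m(X,Y)=0$, then $h\le r\codim X+\codim Y^\circ$.
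\end{lem}

\begin{proof}
Consider the form $H(z,y)=\res{\alpha zy}$ on $\Pol_{rn}\times E$. Its right kernel is $Z$, so by Lemma \ref{lem:short} its rank is at least $h$. The map $(x_0,\ldots,x_{r-1})\mapsto\sum_ut^ux_u^r$ is a linear bijection $E^r\to\Pol_{rn}$. The image $\widetilde X$ of $X\times\cdots\times X$ thus has codimension $r\codim X$ in $\Pol_{rn}$. Since $H(t^ux^r,y)=b_m(x,t^uy)$, the form $H$ vanishes on $\widetilde X\times Y^\circ$. Its rank is therefore at most the sum of the codimensions of these two spaces.
\end{proof}

To use Lemma \ref{lem:pair} we must compare $Y^\circ$ with $Y$. For a subspace $X\subset E$ and an integer $Q\ge1$ put
$$\delta_Q(X)=\dim(X+t^QX)-\dim X.$$
Equivalently, $\delta_Q(X)$ is the codimension in $X$ of $\{x\in X:t^Qx\in X\}$.

\begin{lem}\label{lem:defect}
Let $X,X'\subset E$ be subspaces and $Q,R,u\ge1$ integers.
\begin{enumerate}
\item[(i)] The space $X_u=\{x:t^{vQ}x\in X\text{ for }0\le v\le u\}$ has codimension at most $u\delta_Q(X)$ in $X$. In particular $\delta_{uQ}(X)\le u\delta_Q(X)$.
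\item[(ii)] $\delta_Q(X\cap X')\le\delta_Q(X)+\delta_Q(X')$.
\item[(iii)] Let $b$ be a bilinear form on $\F_q[t]$ satisfying $b(t^Qx,y)=b(x,t^Ry)$, and let $Y=\{y\in E:b(X,y)=0\}$. Then $\delta_R(Y)\le R+\delta_Q(X)$.
\item[(iv)] If $X'\subset X$ and $Q\mid r$, then $\dim(X^\circ/X'^\circ)\le Q\dim(X/X')+r\delta_Q(X')$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that $X_{u+1}$ is the kernel of the map $X_u\to X/X_1$ given by $x\mapsto t^{uQ}x$. Part (ii) follows from the second description of $\delta_Q$.

For (iii), an element $y\in Y$ satisfies $t^Ry\in Y$ exactly when $t^Ry\in E$ and the functional $b(\cdot,y)$ on $(X+t^QX)/X$ is zero. These conditions have codimension at most $R$ and $\delta_Q(X)$ respectively.

For (iv), let $X''=\{x:t^{vQ}x\in X'\text{ for }0\le v<r/Q\}$. By (i) we have $\dim(X/X'')\le\dim(X/X')+(r/Q)\delta_Q(X')$. The space $X'^\circ$ is the kernel of the map $X^\circ\to(X/X'')^Q$ given by $x\mapsto(x,tx,\ldots,t^{Q-1}x)$, and the bound follows.
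\end{proof}

\section{Weyl's inequality with exponent $1/k$}\label{sec:weyl}

This section is devoted to Theorem \ref{thm:main1}. We construct a subspace $N\subset E$ which controls the number of chains, and then bound its codimension from below by two applications of Lemma \ref{lem:pair}.

\subsection{The space of entries of chains}

Let $U\subset E$ be the image of $\Ch$ under $(x_1,\ldots,x_j)\mapsto x_j$. If $(x_1,\ldots,x_j)$ is a chain, then so is $(0,x_1,\ldots,x_{j-1})$. Hence every entry of every chain lies in $U$.

\begin{lem}\label{lem:U}
We have $\delta_1(U)\le k\sqrt n$.
\end{lem}

\begin{proof}
For a chain $(x_s)$ put $x_s'=t^{D_s}x_s$. By (\ref{eq:shift2}),
$$\sum_ib_i(x'_{s-m+i},y)=\sum_ib_i(x_{s-m+i},t^{rD_s}y),$$
which vanishes when $\deg y<n-rD_s$. Requiring it to vanish for all $y\in E$, and requiring $x'_s\in E$, imposes a condition of codimension at most $(r+1)D_s$ on the chain. Thus $(x'_s)$ is a chain for all $(x_s)$ in a subspace of $\Ch$ of codimension at most $k\sum_{s=1}^jD_s\le k\sqrt n$. Since $D_j=1$, the last entries of these chains satisfy $tx_j\in U$. They form a subspace of $U$ of codimension at most $k\sqrt n$.
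\end{proof}

\subsection{Bounding the number of chains}

For $-m\le i\le m$ define
\begin{align*}
Y_i&=\{y\in E:\ b_l(U,y)=0\text{ for }-m\le l<i\},\\
N_i&=\{x\in U:\ b_l(x,Y_l)=0\text{ for }i\le l<m\},
\end{align*}
and put $N=N_{-m}$. These spaces form two filtrations,
\begin{equation}\label{eq:filtrations}
E=Y_{-m}\supset Y_{-m+1}\supset\cdots\supset Y_m,\qquad E\supset U=N_m\supset N_{m-1}\supset\cdots\supset N_{-m}=N.
\end{equation}

\begin{lem}\label{lem:backward}
We have $\dim\Ch\le j\dim N+2mn$.
\end{lem}

\begin{proof}
For $0\le s\le j$ let $\Ch_s$ be the space of chains whose entries of index greater than $s$ vanish. Then $\Ch_0=0$ and $\Ch_j=\Ch$, and the entry $x_s$ embeds $\Ch_s/\Ch_{s-1}$ into $U$. It suffices to show that the image lies in $N$ when $1\le s\le j-2m$.

Take a chain in $\Ch_s$, an index $-m\le l<m$ and $y\in Y_l$. Equation (\ref{eq:chain}) with the index $s+m-l\le j$ reads
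$$\sum_{i=-m}^mb_i(x_{s+i-l},y)=0.$$
The terms with $i>l$ vanish because $x_{s+i-l}=0$. The terms with $i<l$ vanish because $x_{s+i-l}\in U$ and $y\in Y_l$. Hence $b_l(x_s,y)=0$, so $x_s\in N$.
\end{proof}

\subsection{Estimating the codimension of $N$}

\begin{prop}\label{prop:codim}
Under the hypotheses of Theorem \ref{thm:main1} we have $2h\le k\codim N+O(\sqrt n)$.
\end{prop}

\begin{proof}
Put $\omega_i=\max(1,p^i)$. Then $\omega_l\mid\omega_i$ for $l\le i$, and (\ref{eq:shift}) gives
$$b_l(t^{\omega_{-l}}x,y)=b_l(x,t^{\omega_l}y).$$
We first show that
\begin{equation}\label{eq:stable}
\delta_{\omega_i}(Y_{i+1})=O(\sqrt n),\qquad\delta_{\omega_{-i}}(N_i)=O(\sqrt n)\qquad(-m\le i<m).
\end{equation}
By Lemma \ref{lem:U} and Lemma \ref{lem:defect}(i),(iii), the space $\{y\in E:b_l(U,y)=0\}$ has $\delta_{\omega_l}=O(\sqrt n)$. Intersecting these spaces and using Lemma \ref{lem:defect}(i),(ii), we obtain the first estimate, and also $\delta_{\omega_l}(Y_l)=O(\sqrt n)$. Lemma \ref{lem:defect}(iii), applied to the transpose of $b_l$, now shows that $\{x\in E:b_l(x,Y_l)=0\}$ has $\delta_{\omega_{-l}}=O(\sqrt n)$. The space $N_i$ is the intersection of $U$ with these spaces for $i\le l<m$, so the second estimate follows in the same way.

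Write
$$c=\codim U,\qquad\mu_i=\dim(Y_i/Y_{i+1}),\qquad\nu_i=\dim(N_{i+1}/N_i)\qquad(-m\le i<m).$$
Let $I$ be the set of $-m\le i<m$ with $b_i\ne0$. For $i\notin I$ we have $\mu_i=\nu_i=0$, and so $\codim N=c+\sum_{i\in I}\nu_i$. The restriction of $b_i$ to $U\times Y_i$ has right kernel $Y_{i+1}$, and its left kernel contains $N_i$. Therefore
\begin{equation}\label{eq:munu}
\mu_i\le\dim(U/N_i)=\sum_{l\in I,\ l\ge i}\nu_l.
\end{equation}

Equation (\ref{eq:chain}) with $s=j$ shows that $b_m(U,Y_m)=0$. We also have $b_m(E,N)=b_{-m}(N,Y_{-m})=0$. We apply Lemma \ref{lem:pair} to the pairs $(U,Y_m)$ and $(E,N)$. To estimate the codimensions of $Y_m^\circ$ and $N^\circ$ we use $\codim E^\circ\le r$ and apply Lemma \ref{lem:defect}(iv) to each step of the filtrations (\ref{eq:filtrations}). In view of (\ref{eq:stable}) and Lemma \ref{lem:U} this gives
\begin{align*}
h&\le rc+\codim Y_m^\circ\le rc+\sum_{i\in I}\omega_i\mu_i+O(\sqrt n),\\
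h&\le\codim N^\circ\le c+\sum_{i\in I}\omega_{-i}\nu_i+O(\sqrt n).
\end{align*}
Adding these inequalities and inserting (\ref{eq:munu}), we obtain
$$2h\le kc+\sum_{l\in I}\kappa_l\nu_l+O(\sqrt n),\qquad\text{where }\ \kappa_l=\omega_{-l}+\sum_{i\in I,\ i\le l}\omega_i.$$

It remains to check that $\kappa_l\le k$ for every $l\in I$. If $l=-u<0$, then
$$\kappa_l\le p^u+(m-u)+1\le p^m+1.$$
If $l\ge0$, then $\kappa_l\le1+m+\Sigma$, where $\Sigma=\sum_{i\in I,\,i\ge0}p^i$. For odd $p$ we have $\Sigma\le(r-1)/2$ and $m\le(r+1)/2$, which suffices. For $p=2$ we have $0\notin I$, and there are three cases.
\begin{itemize}
\item If $m=1$, then $I$ contains no $l\ge0$.
\item If $m=2$, then $\Sigma\le2$ and $\kappa_l\le5=k$.
\item If $m\ge3$, then $m-1\notin I$ by the hypothesis on $f$, so $\Sigma\le r/2$. Also $m\le r/2$, and so $\kappa_l\le k$.
\end{itemize}
This proves the proposition.
\end{proof}

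Without the hypothesis on $f$, the last case gives $\Sigma\le r-2$ and $\kappa_l\le k+m-2$. The proposition then holds with $k+m-2$ in place of $k$, which yields the exponent stated in Remark \ref{rem:scope}.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Proposition \ref{prop:chains}, Lemma \ref{lem:backward} and Proposition \ref{prop:codim},
$$\dim W\le\dim N+O(n/\log n)\le n-\frac{2h}k+O(n/\log n).$$
Lemma \ref{lem:radical} now gives $|S(f,n)|\le q^{n-h/k+O(n/\log n)}$. Since $q^{-h}=\max(|g|^{-1},P^{-1},|g|P^{-k})$, this is the required bound.
\end{proof}

\section{Square-root cancellation}\label{sec:sqrt}

Here we prove Theorem \ref{thm:main2} and Corollary \ref{cor:main2}. In Lemma \ref{lem:backward} we counted chains according to their last nonzero entry. We now use the first nonzero entry instead.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let
$$L=\{x\in E:b_m(x,E)=0\}=\{x\in\Pol_n:\|\alpha x^r\|<P^{-1}\}.$$
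If a chain satisfies $x_1=\cdots=x_{s-1}=0$, then $x_s\in L$ by (\ref{eq:chain}). Hence $\dim\Ch\le j\dim L$. Proposition \ref{prop:chains} gives $\dim W\le\dim L+O(n/\log n)$, and the theorem follows from Lemma \ref{lem:radical}.
\end{proof}

For the explicit example we use Perron's transference argument \cite{Per21}. The root $\theta$ in Corollary \ref{cor:main2} is the fixed point of the contraction $\theta\mapsto(1+\theta^k)/t$ of the open unit ball in $K_\infty$. Its defining polynomial is linear in $t$ with coprime coefficients, and is therefore irreducible. Thus $\theta$ is integral over $\F_q[t]$ of degree $k=r+1$.

\begin{lem}\label{lem:perron}
For $0\ne x\in\F_q[t]$ we have $\max_{1\le i\le r}\|\theta^ix\|\gg_{q,k}|x|^{-1/r}$.
\end{lem}

\begin{proof}
Write $\theta^ix=u_i+\eta_i$ with $u_i\in\F_q[t]$ and $|\eta_i|<1$. Put $\eta=\max|\eta_i|$ and $T=q^{\lfloor(\deg x)/r\rfloor}$. There are $(qT)^r>|x|$ tuples $(c_1,\ldots,c_r)$ of polynomials with $|c_i|\le T$. Hence some nonzero tuple satisfies $\sum_ic_iu_i=-c_0x$ with $c_0\in\F_q[t]$. The element
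$$\xi=c_0+\sum_{i=1}^rc_i\theta^i=\frac1x\sum_{i=1}^rc_i\eta_i$$
is nonzero and satisfies $|\xi|\le T\eta/|x|$. In particular $|c_0|\le T$, so the other $r$ conjugates of $\xi$ are $O_{q,k}(T)$. The norm of $\xi$ is a nonzero polynomial, whence $|\xi|\gg_{q,k}T^{-r}\ge|x|^{-1}$. It follows that $\eta\gg_{q,k}T^{-1}\ge|x|^{-1/r}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main2}]
By (\ref{eq:dioph}), every nonzero element of $L$ has degree at least $n/(1+\epsilon)-O_{\alpha,\epsilon}(1)$. Since $L$ is a subspace of $\Pol_n$, this implies $\dim L\le\epsilon n+O_{\alpha,\epsilon}(1)$. The bound for $S(f,n)$ now follows from Theorem \ref{thm:main2}.

For $x\ne0$, multiplication by $x^r$ preserves the Haar measure on $K_\infty/\F_q[t]$. As $\sum_{x\ne0}|x|^{-1-\epsilon}$ converges, the Borel--Cantelli lemma gives (\ref{eq:dioph}) for almost all $\alpha$.

Finally let $\alpha=\sum_{i=1}^rt^{i-1}\theta^{ir}$. In the notation of the last proof, the fractional part of $\alpha x^r$ is $\sum_{i=1}^rt^{i-1}\eta_i^r$. The degrees of the summands are distinct modulo $r$, so $\|\alpha x^r\|\ge\eta^r\gg_{q,k}|x|^{-1}$ by Lemma \ref{lem:perron}.
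\end{proof}

\section{Large Weyl sums}\label{sec:large}

It remains to prove Theorem \ref{thm:main3}. In both parts we exhibit a large set of monomials on whose span the phase $\res{\alpha x^k}$ vanishes.

\subsection{Rational leading coefficients}

\begin{proof}[Proof of Theorem \ref{thm:main3}(i)]
Let $J_0$ be the real interval $[0,n-1]$ and let $\phi(u)=d-ru$. For $x=\sum_{u=0}^{n-1}c_ut^u$, the value $\res{x^k/g}$ is the trace of
\begin{equation}\label{eq:monomial}
\sum_uc_u^rc_{\phi(u)},
\end{equation}
summed over the integers $u$ with $u,\phi(u)\in J_0$. For $s\ge1$ let $J_s$ be the set of real $u$ such that $u,\phi(u),\ldots,\phi^s(u)$ all lie in $J_0$. The interval $\phi(J_1)=J_0\cap[d-r(n-1),d]$ has length
$$\ell=\min(d,\ n-1,\ k(n-1)-d).$$
It contains $J_1$, because $u\in J_1$ implies $u\le d=ru+\phi(u)\le u+r(n-1)$. Consequently $J_{s+1}=\phi^{-1}(J_s)$ for $s\ge1$, and $J_s$ is an interval of length $\ell/r^s$. Each $J_s$ contains the fixed point $d/k$ of $\phi$, which is at distance at least $1/k$ from $\Z$. So $J_s$ contains no integer once $r^s>kn$.

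Define the \emph{level} of an integer $u\in J_0$ to be the largest $s$ with $u\in J_s$. The number of integers of odd level is
$$\sum_{s\ge1}(-1)^{s-1}\#(J_s\cap\Z)=\sum_{s\ge1}(-1)^{s-1}\frac\ell{r^s}+O(\log n)=\frac\ell k+O(\log n).$$
If $u$ has level $s\ge1$, then $\phi(u)$ has level $s-1$. Thus each term of (\ref{eq:monomial}) involves one coefficient of odd level and one of even level.

Fix the coefficients of odd level. The phase is additive in the remaining ones, so the sum of $e(x^k/g)$ over them is nonnegative. When the coefficients of odd level are all zero, this sum equals $q^{n-\ell/k+O(\log n)}$. Hence $S(x^k/g,n)\ge q^{n-\ell/k-O(\log n)}$. Since $|g|^{-1}+P^{-1}+|g|P^{-k}\le3q^{-\ell}$, the result follows.
\end{proof}

\subsection{Badly approximable leading coefficients}

\begin{proof}[Proof of Theorem \ref{thm:main3}(ii)]
Choose $R=r^{2s}>1/\epsilon$ with $s\ge1$, and let $\alpha$ be the continued fraction $[t^R;t^R,t^R,\ldots]$. It is a Laurent series in $t^{-R}$. Hence for $c\in\F_q$ we have $\res{\alpha ct^{ru+v}}=0$ unless $R$ divides $ru+v+1$, in which case $R$ also divides
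\begin{equation}\label{eq:valuation}
k(ru+v+1)=r(ku+1)+(kv+1).
\end{equation}
Let $A$ be the set of integers $0\le u<n$ for which the largest power of $r$ dividing $ku+1$ is one of $1,r^2,\ldots,r^{2s-2}$. As $k$ is prime to $r$,
$$\#A=n\left(1-\frac1r\right)\sum_{i=0}^{s-1}r^{-2i}+O(R)=n\left(1-\frac1k\right)\left(1-\frac1R\right)+O(R).$$
For $u,v\in A$, the largest powers of $r$ dividing the two summands on the right of (\ref{eq:valuation}) are distinct and less than $R$. Their sum is therefore not divisible by $R$. It follows that $e(\alpha x^k)=1$ for all $x$ in the $\F_q$-span $X$ of the monomials $t^u$ with $u\in A$.

Now let $\beta$ range over the $\F_q$-span of the $t^{-u-1}$ with $0\le u<n$ and $u\notin A$. By orthogonality, the average of $S(\alpha x^k+\beta x,n)$ over these $\beta$ equals
$$\sum_{x\in X}e(\alpha x^k)=q^{\#A}\gg_{q,k,\epsilon}P^{1-1/k-\epsilon}.$$
At least one of the sums is this large in absolute value.
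\end{proof}

\end{document}
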